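\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Qab}{\QQ^{\rm ab}}
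\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\MT}{{\rm MT}}

\begin{document}

\title{Globally nilpotent differential equations\\ beyond convolution products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convolution is the standard way of producing new globally nilpotent
differential equations from known ones. We find an obstruction which applies
to convolution products of arbitrary length and rank. It shows that, with
finitely many exceptions, the uniformizing equation of a Shimura curve over a
non-abelian field cannot be obtained from convolution products of algebraic
functions by pullbacks, direct images and tensor operations. For suitable
fields this remains true if any finite list of Picard--Fuchs equations is
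admitted among the factors.

As a consequence, there are $G$-functions which are not polynomials in
algebraic pullbacks of Hadamard products of algebraic and hypergeometric
series.
\end{abstract}

\section*{Introduction}

By a theorem of Katz \cite{Katz96}, every irreducible rigid local system on the
punctured line is reached from rank one by twists and middle convolutions.
Dettweiler and Reiter translated the middle convolution into an operation on
Fuchsian systems \cite{DR07} and showed that it preserves global nilpotence
\cite{DR}. They used this to construct a globally nilpotent system of rank two
outside the classes known at the time. The multiplicative convolution, or
Hadamard product, is used in the same way. It produces all hypergeometric
equations from equations of rank one, and many Calabi--Yau operators \cite{BR}.

The Bombieri--Dwork conjecture says that globally nilpotent equations are of
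geometric origin, but it gives no recipe for them. Dwork \cite{Dwork} proposed
one in rank two, namely algebraic pullback of hypergeometric equations, and
Fischler and Rivoal \cite{FR} asked the corresponding question for all
$G$-functions. Both have a negative answer, by Krammer \cite{Krammer} and by
Fres\'an, Lam and Qin \cite{FLQ}. These proofs rest on knowing the monodromy
groups of hypergeometric equations. Here we ask what happens if the
hypergeometric equations are replaced by {\em all} convolution products of
algebraic functions, or of functions from a much larger supply. For this class
no classification of the monodromy groups is available.

Given a class $\A$ of regular singular systems on curves, let
$\langle\A\rangle$ be its closure under pullbacks, direct images, tensor
operations, subquotients and extensions. Let $\A^*$ be the class of additive or
multiplicative convolution products of any number of members of $\A$ (see
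Section~\ref{sec11}). Let $\A_n$ consist of the summands of variations of Hodge
structure which have rank at most $n$ over a cyclotomic field. The class
$\langle\A_n\rangle$ contains all systems with finite monodromy, and all rigid
systems of rank at most $n$ with rational exponents. For large $n$ it contains
any given finite set of systems of geometric origin, for instance the examples
of \cite{Krammer} and \cite{DR}. Finally, let $L_n$ be the compositum of all
extensions of $\Qab$ of degree at most $n$, so that $L_1=\Qab$. We prove the
following (see Thm.~\ref{thmshim} and Lemma~\ref{lemgon}):\\

\noindent{\bf Theorem 1:} {\em Let $\V$ be the globally nilpotent system of rank
two which uniformizes a compact Shimura curve attached to a quaternion algebra
over a totally real field $F$. Exclude finitely many commensurability classes of
such curves. Then, for every $n\geq1$,
$$F\not\subset L_n\quad\Longrightarrow\quad
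\V\notin\big\langle\,\langle\A_n\rangle^*\,\big\rangle .$$}

The hypothesis holds for $n=1$ if $F$ is not abelian. It holds for a given $n$
if the Galois closure of $F$ has group $S_d$ with $d>\max(n,4)$. In terms of
functions we obtain (see Thm.~\ref{thmfun} for a stronger statement):\\

\noindent{\bf Theorem 2:} {\em There is a $G$-function which is transcendental
over the field generated over $\CC(t)$ by all functions $h(\lambda(t))$, where
$\lambda$ is algebraic and $h$ is a Hadamard product of finitely many algebraic
series and hypergeometric series ${}_{p+1}F_p$ with rational parameters.}\\

An explicit example comes from the cubic field of discriminant $148$. The idea
of using Shimura curves over non-abelian fields is taken from \cite{FLQ}. The
trace field argument given there is not available to us, since we cannot
control the trace fields of the simple factors of a convolution. We use
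vanishing cycles instead. Those of a convolution product are built from the
fibres of its factors and from Fermat varieties (Prop.~\ref{propvan}). So the
Mumford--Tate group of each singular fibre contains a torus which acts trivially
on the vanishing cycles but nontrivially on every conjugate of $\V$. Such a torus
almost prevents the local monodromy from permuting these conjugates
(Lemma~\ref{lemlin}). This forces $\V$ to come from a curve of gonality at most
two (Thm.~\ref{thmmain}), and only finitely many classes of Shimura curves do.

The result has two limits. It allows one layer of unrestricted convolution,
with the other operations applied freely before and after. We do not decide
whether arbitrarily nested convolutions of unbounded rank generate all equations
of geometric origin. Also, our examples have rank two on curves of gonality at
least three, and so have higher order over $\Qb(t)$. See Remark~\ref{remlimit}.

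\section{Convolution and variations of Hodge structure}

\subsection{The convolution of systems}\label{sec11}

A {\em system} is a regular singular connection on a dense open subset of a
smooth connected complex curve. We identify it with its local system of
horizontal sections, and we shrink the open subset freely. Maps of curves are
nonconstant.

Let $\GG$ be $\GG_a$ or $\GG_m$, and let $m:\GG^k\to\GG$ be the group law. The
{\em convolution} of regular holonomic $D$-modules $M_1,\ldots,M_k$ on $\GG$ is
the complex
$$M_1*\cdots*M_k=m_+(M_1\boxtimes\cdots\boxtimes M_k).$$
Under the Riemann--Hilbert correspondence, $m_+$ becomes $Rm_*$.

\begin{defn}
Let $\A$ be a class of systems. Then $\langle\A\rangle$ is the smallest class
which contains $\A$ and the trivial systems and is closed under pullback and
direct image along maps of curves, tensor products, duals, subquotients and
extensions. The class $\A^*$ consists of the generic fibres of the modules
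$H^j(M_1*\cdots*M_k)$, where $\GG$, $j$ and $k$ are arbitrary and the generic
fibre of each $M_i$ lies in $\A$.
\end{defn}

The middle convolution of a system with parameter $\mu\in\QQ\setminus\ZZ$ is a
subquotient of its additive convolution with the Kummer system $t^\mu$
(\cite{Katz96}, Chap.~2).

Let $\LL$ be a semisimple system. The Lie algebra $\fg(\LL)$ of the Zariski
closure of its monodromy group is a local system of reductive Lie algebras. The
fundamental group permutes its simple ideals. So each of them is a local system
of Lie algebras on a finite cover, and we say that it is {\em defined} on any
cover whose fundamental group stabilizes it. We call these local systems the
{\em simple factors} of $\LL$. The simple factors of an arbitrary system are
those of its semisimplification. Two of them are {\em equivalent} if they become
isomorphic after pullback to a common curve. The following form of Goursat's
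lemma is used in the same way in \cite{FJ} and \cite{FLQ}.

\begin{lem}\label{lemgoursat}
Every simple factor of a member of $\langle\A\rangle$ is equivalent to a simple
factor of an irreducible constituent of a member of $\A$.
\end{lem}

\begin{proof}
The operations commute with semisimplification, so we may work with semisimple
systems. The algebra $\fg(\LL\oplus\LL')$ embeds into $\fg(\LL)\oplus\fg(\LL')$
and surjects onto both summands. Hence each of its simple ideals maps
isomorphically onto a simple ideal of one of them. Tensor operations and
subquotients replace $\fg$ by a quotient. A pullback does not change $\fg$. A
direct image becomes a sum of pullbacks on a Galois closure.
\end{proof}

\subsection{Variations of type $n$}

A {\em Hodge structure} is a direct sum of pure polarizable $\QQ$-Hodge
structures. A {\em variation} is a direct sum of polarizable variations of
$\QQ$-Hodge structure on a smooth curve, with quasi-unipotent local monodromy.
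We use two standard facts.

\begin{enumerate}
\item[(H1)] Let $\WW$ be a variation and $x$ a point of the completed curve. Let
$\WW_x$ be the weight graded of the limit mixed Hodge structure at $x$
\cite{Schmid}. Then $\WW\mapsto\WW_x$ is an exact tensor functor to Hodge
structures, compatible with pullback. The semisimple part $T_x$ of the local
monodromy is an automorphism of $\WW_x$.
\item[(H2)] The local system $\WW_\CC$ is semisimple, and the monodromy
invariants form a constant subvariation. An irreducible complex local system
underlies at most one polarizable complex variation, up to a shift of the
bigrading (\cite{Schmid}, Thm.~7.22, and \cite{Deligne87}, \S1).
\end{enumerate}

A local system is {\em unitary} if its monodromy preserves a positive definite
hermitian form.

\begin{lem}\label{lemunitary}
Let $\UU$ be a variation. Then the monodromy Lie algebra $\fg\subset\End(\UU)$
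is a subvariation. A simple factor of $\UU_\CC$ is unitary if and only if it is
of Hodge type $(0,0)$.
\end{lem}

\begin{proof}
The monodromy group is reductive, so it is the stabilizer of its invariants in
some tensor construction. By (H2), $\fg$ is therefore the kernel of a morphism of
variations. The Hodge decomposition is given by a connected group of
automorphisms of $\fg$, so each simple ideal $\fa$ is an irreducible complex
subvariation. If it has type $(0,0)$, the polarization is definite on it. If it
is unitary, it has a single Hodge type by (H2), and this type is $(0,0)$ since
$\fa=[\fa,\fa]$.
\end{proof}

\begin{defn}
Let $\M_n$ be the Tannakian category generated by the Hodge structures $H$ which
carry an action of a cyclotomic field $E$ with $\dim_EH\leq n$. Let $\A_n$ be
the class of direct summands of the systems $\WW_\CC$, where $\WW$ is a variation
with an action of a cyclotomic field $E$ and ${\rm rk}_E\WW\leq n$. A variation
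$\WW$ is {\em of type $n$} if $\WW_x\in\M_n$ for all points $x$ of the completed
curve.
\end{defn}

The case $E=\QQ$ is allowed. Irreducible rigid systems of rank at most $n$ with
quasi-unipotent local monodromy lie in $\A_n$ by \cite{Katz96}, Thm.~8.4.1. The
cohomology of a projective Fermat hypersurface lies in $\M_1$, since its group of
diagonal automorphisms acts on the primitive part with one-dimensional
eigenspaces.

The variations which define $\A_n$ are of type $n$. By (H1), variations of type
$n$ are stable under sums, tensor products, duals, pullbacks and direct images.
Together with semisimplicity this gives:

\begin{lem}\label{lemtype}
Every irreducible constituent of a member of $\langle\A_n\rangle$ is a direct
summand of $\WW_\CC$ for a variation $\WW$ of type $n$. \qed
\end{lem}

\begin{lem}\label{lemtorus}
If $H\in\M_n$, then every $\QQ$-torus in the Mumford--Tate group $\MT(H)$ splits
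over $L_n$.
\end{lem}

\begin{proof}
There is a surjection $\MT(H_0)\to\MT(H)$, where $H_0$ is a finite sum of
generators of $\M_n$. The given torus is the image of a $\QQ$-torus $\bT$ of
$\MT(H_0)$. The space $H_0\otimes\Qab$ is a sum of $\bT$-stable subspaces of
dimension at most $n$. So each weight of $\bT$ on $H_0$ has at most $n$
conjugates over $\Qab$, and is defined over $L_n$. These weights generate the
character group of $\bT$.
\end{proof}

\section{The vanishing cycles and the simple factors of a convolution}

The following proposition is a weak form of the Thom--Sebastiani theorem.

\begin{prop}\label{propvan}
Every irreducible constituent of a member of $\langle\A_n\rangle^*$ is a direct
summand of $\UU_\CC$, where $\UU$ is a variation on an open subset of
$\CC^\times$ such that
\begin{equation}\label{eqvan}
(T_c-1)\,\UU_c\in\M_n\qquad\text{for all }c\in\CC^\times .
\end{equation}
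\end{prop}

\begin{proof}
We work with mixed Hodge modules \cite{Saito}. Nearby cycles $\psi$ and vanishing
cycles $\phi$ are exact and commute with projective direct images (loc.~cit.,
Thm.~2.14). For a variation, $\psi$ gives the limit mixed Hodge structure. We
ignore shifts and Tate twists.

The composition factors of a perverse sheaf on $\GG$ are skyscraper sheaves and
middle extensions of irreducible systems. A middle extension differs from the
extension by zero by skyscraper sheaves, and convolution with a simple skyscraper
sheaf is a translation. By long exact sequences and Lemma~\ref{lemtype}, it is
therefore enough to treat $Rm_*Q$ for
$$Q=j_{1!}\WW_1\boxtimes\cdots\boxtimes j_{k!}\WW_k ,$$
where $\WW_i$ is a variation of type $n$ on an open subset $j_i:U_i\to\GG$. The
case $k=1$ is trivial, so let $k\geq2$.

Let $N$ be a cohomology module of $Rm_*Q$. We will show that
\begin{equation}\label{eqphi}
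\Gr^W\phi_{t-c}N\in\M_n\qquad\text{for all }c\in\GG .
\end{equation}
This suffices. Indeed, let $\UU$ be the restriction of $\Gr^WN$ to a small open
set. The functors $\psi$ and $\phi$ agree on the part where $T_c-1$ is
invertible, so $(T_c-1)\UU_c$ is a subquotient of $\Gr^W\phi_{t-c}N$.

\smallskip
{\em Step 1: localization.} Embed $\GG^k$ into $Y=(\PP^1)^k\times\GG$ by
$x\mapsto(x,m(x))$, and let $P$ be the direct image of $Q$. The projection
$t:Y\to\GG$ is projective, so $\phi_{t-c}N$ is a cohomology group of
$\phi_{t-c}P$.

Consider a point $(x,c)$ such that, for some $i$, the coordinate $x_i$ lies in
$U_i$ or in $\PP^1\setminus\GG$. Let $\GG$ act on $Y$ by translating $x_i$ and
$t$ simultaneously. This action preserves the graph of $m$, and translations fix
the points of $\PP^1\setminus\GG$. So near $(x,c)$ it identifies $P$ with the
pullback of a complex on the fibre $t=c$. Hence $\phi_{t-c}P$ vanishes there.

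There remain the finitely many points $a=(a_1,\ldots,a_k)$ with
$a_i\in\GG\setminus U_i$ and $m(a)=c$. Put $h=m-c$. Since the stalk $Q_a$ is
zero, the contribution of $a$ is $(\psi_hQ)_a$.

\smallskip
{\em Step 2: blowing up.} Let $b$ be the blow-up of $\GG^k$ at $a$, with
exceptional divisor $E\simeq\PP^{k-1}$. As $Q_a=0$, we have $Q=Rb_*b^*Q$, and so
$$(\psi_hQ)_a=R\Gamma\big(E,(\psi_{h\circ b}\,b^*Q)|_E\big).$$
No partial derivative of $h$ vanishes at $a$. Choose coordinates $u_i$
proportional to $x_i-a_i$ such that $dh=\sum du_i$ at $a$. The strict transform
of $h=0$ meets $E$ in the hyperplane $\sum u_i=0$. We identify its complement in
$E$ with $A=\{\sum u_i=1\}$ and consider the inclusions
$$E^\circ=A\cap\{u_1\cdots u_k\neq0\}
\stackrel{\alpha}{\longrightarrow}A\stackrel{\beta}{\longrightarrow}E .$$
The function $h\circ b$ vanishes to order one along $E$. Let $\Psi$ be the
restriction of $\psi_{h\circ b}\,b^*Q$ to $E^\circ$. It is a variation of mixed
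Hodge structure, and
\begin{equation}\label{eqres}
(\psi_{h\circ b}\,b^*Q)|_E\simeq R\beta_*\alpha_!\Psi .
\end{equation}
It is enough to check on the underlying complexes that the adjunction maps are
isomorphisms. The divisor $E$ and the strict transforms of $h=0$ and of the
$u_i=0$ have normal crossings. Locally on $E$ there are coordinates
$r,s,w_1,w_2,\ldots$ in which $E=\{r=0\}$, the function $h\circ b$ is $r$ or
$rs$, and $b^*Q$ is the extension by zero of a local system on
$\{rw_1\cdots w_l\neq0\}$. This local system is an iterated extension of exterior
products of rank one systems in the variables $r,w_1,\ldots,w_l$. For such a
product, the nearby cycles vanish along $w_i=0$. If $h\circ b=rs$, their stalk
in the $s$-direction is the cohomology of the annulus $rs=\varepsilon$, which is
the stalk of $R\beta_*$. This proves \eqref{eqres}.

\smallskip
{\em Step 3: Fermat varieties.} The fibre of $\Psi$ at $u\in E^\circ$ is the
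limit of $Q$ along the line through $a$ in the direction $u$. By (H1), the fibres
of $\Gr^W\Psi$ are isomorphic to
$$H=(\WW_1)_{a_1}\otimes\cdots\otimes(\WW_k)_{a_k}\in\M_n .$$
The monodromy of $\Psi$ factors through
$\pi_1(E^\circ)\to\pi_1((\CC^\times)^k)=\ZZ^k$, where the generators act by the
quasi-unipotent local monodromies of the $\WW_i$. Since $\Gr^W\Psi$ is
polarizable, its monodromy is semisimple. It is therefore a sum of torsion
characters of $\ZZ^k$, and becomes trivial on the cover $q$ given by $u_i=v_i^e$
for some $e$. There $\Gr^W\Psi$ is the constant variation $H$, by the theorem of
the fixed part. So $\Gr^W\Psi$ is a direct summand of $H\otimes q_*\QQ$.

The cohomology of $R\beta_*\alpha_!q_*\QQ$ is the cohomology of the affine Fermat
hypersurface $\sum v_i^e=1$ relative to its intersection with
$v_1\cdots v_k=0$. Its weight graded pieces are subquotients of sums of Tate
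twists of the cohomology of projective Fermat hypersurfaces, so they lie in
$\M_1$. By \eqref{eqres}, the weight graded pieces of the cohomology of
$(\psi_hQ)_a$ lie in $\M_n$. This proves \eqref{eqphi}.
\end{proof}

\begin{rem}
The role of Fermat varieties in Thom--Sebastiani theorems is well known, see
\cite{DL} and \cite{GLM}. For the Hodge numbers of the vanishing cycles of a
middle convolution, see \cite{DS}. We gave a proof because we need rational Hodge
structures with arbitrary coefficient systems.
\end{rem}

The next lemma is the key to exploiting \eqref{eqvan}. If
$\fs=\bigoplus_{i\in S}\fs_i$ is a sum of simple Lie algebras, the {\em support}
of an irreducible $\fs$-module is the set of those $i$ for which $\fs_i$ acts
nontrivially.

\begin{lem}\label{lemlin}
Let $H$ be a finite dimensional complex vector space and let
$\fs=\bigoplus_{i\in S}\fs_i\subset\End(H)$ be a sum of simple Lie algebras. Let
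$T\in\GL(H)$ normalize $\fs$. Let $Z\in\End(H)$ be diagonalizable with integer
eigenvalues, and assume that $Z$ normalizes every $\fs_i$ and centralizes none.
Assume further that
$$ZT=TZ,\qquad Z(T-1)=0 .$$
Let $I$ be the support of an irreducible $\fs$-submodule $\Lambda$ of $H$. Then
the permutation of $S$ induced by $T$ preserves $I$. It is the identity on $I$
unless $|I|=2$.
\end{lem}

\begin{proof}
We may assume $I\neq\emptyset$. Derivations of $\fs$ are inner, so $Z=Z_\fs+Z'$
uniquely, where $Z_\fs=\sum Z_i\in\fs$ and $Z'$ centralizes $\fs$. By uniqueness,
$T$ commutes with $Z_\fs$ and $Z'$. Write $\Lambda=\bigotimes_{i\in I}\Lambda_i$.
Each $Z_i$ is nonzero and acts diagonalizably on $\Lambda_i$, with rational
eigenvalues and trace zero. Let $m_i^+>m_i^-$ be its largest and smallest
eigenvalues, let $\Lambda_i^\pm$ be their eigenspaces, and put $d_i=m_i^+-m_i^-$.

The isotypic component $\Lambda\otimes R$ of $H$ is stable under $Z$. It is not
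killed by $Z$, since $Z_\fs$ is not a scalar on $\Lambda$. If $T$ moved it to
another isotypic component, the equation $ZTv=Zv$ would give $Zv=0$ for all
$v\in\Lambda\otimes R$. So $T$ preserves $\Lambda\otimes R$, and hence $I$.

By Schur's lemma, $T$ acts on $\Lambda\otimes R$ as $\tau\otimes\tau'$, where
$\tau$ is a tensor product of isomorphisms $\Lambda_i\to\Lambda_{T(i)}$ which
intertwine $Z_i$ and $Z_{T(i)}$. Choose a common eigenvector in $R$ of $Z'$ and
$\tau'$, with eigenvalues $-\kappa$ and $\zeta^{-1}$. Then $Z(T-1)=0$ gives
$$(Z_\fs-\kappa)(\tau-\zeta)=0\quad\text{on }\Lambda .$$
So $\tau$ is a scalar on every eigenspace of $Z_\fs$ with eigenvalue different
from $\kappa$.

Suppose that $i\in I$ and $T(i)=j\neq i$. Then $\tau$ maps
$\Lambda_i^-\otimes\bigotimes_{l\neq i}\Lambda_l^+$ onto the different subspace
$\Lambda_j^-\otimes\bigotimes_{l\neq j}\Lambda_l^+$. Hence
$\kappa=\sum_lm_l^+-d_i$. Exchanging the signs gives $\kappa=\sum_lm_l^-+d_i$.
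It follows that $\sum_{l\in I}d_l=2d_i=d_i+d_j$, and so $I=\{i,j\}$.
\end{proof}

If $\UU$ is a variation, the group $\Aut(\CC)$ acts on the set of simple factors
of $\UU_\CC$ through the coefficients. This action commutes with that of the
fundamental group.

\begin{thm}\label{thmmain}
Let $\UU$ be a variation on an open subset $U\subset\CC^\times$ which satisfies
\eqref{eqvan}, and let $\fa$ be a simple factor of $\UU_\CC$. Assume that, for
some $\sigma\in\Aut(\CC/L_n)$, exactly one of $\fa$ and $\sigma\fa$ is unitary.
Then $\fa$ is defined on a cover of $U$ of gonality at most two.
\end{thm}

\begin{proof}
Let $\pi=\pi_1(U)$, let $S$ be the orbit of $\fa$ under $\pi\times\Aut(\CC)$, and
let $\fs\subset\fg$ be the rational ideal with
$\fs_\CC=\bigoplus_{i\in S}\fs_i$. It is a subvariation of $\End(\UU)$. A unitary
quasi-unipotent transformation has finite order, and having finite local
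monodromy is preserved by $\pi$ and by $\Aut(\CC)$. So all local monodromies of
$\fs$ are finite. Moreover, $\pi$ preserves unitarity. Hence
\begin{equation}\label{eqorbit}
\text{on no $\Aut(\CC)$-orbit in $S$ is unitarity invariant under $\sigma$.}
\end{equation}

Let $c\in\CC^\times$ and let $\gamma\in\pi$ be any loop which runs to $c$,
encircles it and returns. Put $H=\UU_c$ and $H'=(T_c-1)H$. By (H1), $\fs_c$ is a
Lie subalgebra and a Hodge substructure of $\End(H)$. After a ramified cover,
$\fs$ extends as a variation across $c$. So the simple ideals of
$\fs_c\otimes\CC$ are indexed by $S$, they have the same Hodge types as the
$\fs_i$, and $T_c$ permutes them as $\gamma$ does. The unipotent part of $\gamma$
centralizes $\fs$, so $\fs$ preserves the weight filtration at $c$. Thus $H$ is
isomorphic, as an $\fs$-module, to a fibre of $\UU$.

The connected group $\MT(H)$ commutes with $T_c$ and normalizes $\fs_c$, hence
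every $\fs_i$. Let $\bT$ be a maximal $\QQ$-torus of $\MT(H)$, and let $\nu$ be a
cocharacter of $\bT_\CC$ which is conjugate to the Hodge cocharacter. By
Lemma~\ref{lemunitary}, $\nu$ acts trivially on $\fs_i$ if and only if $\fs_i$ is
unitary. Let $\bT_0$ be the identity component of the kernel of $\bT$ on $H'$. By
\eqref{eqvan} and Lemma~\ref{lemtorus}, the torus $\bT/\bT_0$ splits over $L_n$.
So $\nu$ and $\sigma\nu$ agree modulo $\bT_0$.

We claim that $\bT_0$ acts nontrivially on every $\fs_i$. Otherwise, being
defined over $\QQ$, it acts trivially on a whole $\Aut(\CC)$-orbit in $S$. On
this orbit $\nu$ and $\sigma\nu$ act in the same way. But $\nu$ is trivial on
$\fs_j$ if and only if $\sigma\nu$ is trivial on $\sigma\fs_j$. So unitarity is
$\sigma$-invariant on this orbit, which contradicts \eqref{eqorbit}.

The derivative $Z$ of a general cocharacter of $\bT_0$ therefore satisfies the
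assumptions of Lemma~\ref{lemlin}, with $T=T_c$. Fix an irreducible
$\fs_\CC$-submodule of the fibre of $\UU_\CC$ whose support $I$ contains $\fa$.
Every loop $\gamma$ as above preserves $I$, and acts trivially on it unless
$|I|=2$. These loops generate the kernel $\pi'$ of $\pi\to\pi_1(\CC^\times)$.
Hence the $\pi'$-orbit of $\fa$ has at most two elements.

Let $\pi''$ be generated by $\pi'$ and the kernel of the action of $\pi$ on $S$.
This subgroup has finite index and contains $\pi'$, so it belongs to a cover
$t=s^e$, which is a rational curve. The stabilizer of $\fa$ has index at most two
in $\pi''$, and it defines the required cover.
\end{proof}

\section{Two applications to globally nilpotent equations}

\subsection{Systems of rank two}

Dwork expected every globally nilpotent equation of order two either to have an
algebraic solution or to be an algebraic pullback of a hypergeometric equation,
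up to a twist \cite{Dwork}. Krammer's counterexample \cite{Krammer} uniformizes a
Shimura curve. Further counterexamples were obtained from it by middle
convolution \cite{DR}, from Teichm\"uller curves \cite{BM}, and in \cite{FLQ}.

Let $F$ be a totally real field and let $B$ be a quaternion division algebra over
$F$ which is split at exactly one real place $\iota$. Let $\OO$ be a maximal
order of $B$, and let $\Gamma$ be a small torsion free congruence subgroup of the
group $\OO^1$ of elements of norm one. Through $\iota$, the group $\Gamma$ is a
cocompact lattice in $\SL_2(\RR)$. Its standard representation defines the
{\em uniformizing system} $\V$ on the Shimura curve $X=\Gamma\backslash\fH$,
where $\fH$ is the upper half-plane. The system $\V$ is a summand of the first
cohomology of an abelian scheme over $X$, defined over $\Qb$
(\cite{Deligne71}, \S6). Hence it is globally nilpotent \cite{Katz70}. Consider
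the condition
\begin{equation}\label{eqgon}
\begin{gathered}
\text{$\Gamma'\backslash\fH$ has gonality at least three}\\
\text{for every Fuchsian group $\Gamma'$ commensurable with $\Gamma$.}
\end{gathered}
\end{equation}

\begin{thm}\label{thmshim}
Assume that \eqref{eqgon} holds and that $\iota(F)\not\subset L_n$. Then no
member of $\langle\langle\A_n\rangle^*\rangle$ has a simple factor equivalent to
$\Ad\V$. In particular, $\V\notin\langle\langle\A_n\rangle^*\rangle$.
\end{thm}

\begin{proof}
Assume the contrary. By Lemma~\ref{lemgoursat} and Prop.~\ref{propvan}, $\Ad\V$
is equivalent to a simple factor $\fa$ of a variation which satisfies
\eqref{eqvan}. We have $\Ad\V=B^0\otimes_{F,\iota}\CC$, where $B^0$ is the space
of quaternions of trace zero. This system is not unitary. Choose
$\sigma\in\Aut(\CC/L_n)$ with $\sigma\iota\neq\iota$. The conjugate
$B^0\otimes_{F,\sigma\iota}\CC$ is unitary, since $B$ is ramified at
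$\sigma\iota$. By Thm.~\ref{thmmain}, $\fa$ is defined on an open subset of a
projective curve $C$ of gonality at most two.

There are maps $C\leftarrow C'\to X$ along which $\fa$ and $\Ad\V$ have
isomorphic pullbacks. So the monodromy group
$\Gamma'\subset\Aut(\mathfrak{sl}_2(\CC))=\PGL_2(\CC)$ of $\fa$ is commensurable
with the image of $\Gamma$. In particular, it is discrete and preserves the limit
set $\PP^1(\RR)$. By (H2), the two pullbacks have the same Hodge filtration. Its
smallest step is a line of nilpotent elements, that is, a point of $\PP^1$. Thus
the Hodge filtration of $\fa$ gives a $\Gamma'$-equivariant holomorphic map to
$\PP^1$ which, on $C'$, is a lift to $\fH$ of the map $C'\to X$. It follows that
$\Gamma'$ preserves $\fH$, and that the induced map $C'\to\Gamma'\backslash\fH$
factors through $C$. A curve dominated by $C$ has gonality at most two. This
contradicts \eqref{eqgon}.
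\end{proof}

Theorem 1 now follows from the next lemma. Its first part is the argument of
\cite{Abramovich} and \cite{LMR}.

\begin{lem}\label{lemgon}
Condition \eqref{eqgon} holds for all but finitely many commensurability classes
of arithmetic Fuchsian groups. It holds if
$$F=\QQ(\theta),\qquad\theta^3-\theta^2-3\theta+1=0,$$
and $B$ is ramified exactly at two real places and at the primes $(7)$ and
$(11)$. This field is not abelian.
\end{lem}

\begin{proof}
If \eqref{eqgon} fails, then it fails for a maximal arithmetic group $\Gamma'$.
Such a group is a congruence group, and the first positive eigenvalue of its
Laplacian satisfies $\lambda_1\geq3/16$ (see \cite{LMR} and \cite{Vigneras}). If
$\Gamma'\backslash\fH$ has a map of degree $e$ to $\PP^1$, then
$\lambda_1\cdot{\rm area}(\Gamma'\backslash\fH)\leq8\pi e$ (see \cite{LY} and
\cite{Abramovich}). Hence the area is at most $256\pi/3$. By Borel \cite{Borel},
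only finitely many conjugacy classes of arithmetic Fuchsian groups have area
below a given bound.

The given field has discriminant $148$, so it is not Galois. Its class number is
one, because the Minkowski bound is less than $3$ and $\theta-1$ generates the
only prime above $2$. The polynomial has no root modulo $7$ or $11$, so these
primes are inert. The volume formula \cite{Borel} gives
$${\rm area}(\OO^1\backslash\fH)
=\frac{8\pi\cdot148^{3/2}\,\zeta_F(2)}{(4\pi^2)^3}\,(7^3-1)(11^3-1)>10^5\pi .$$
The smallest covolume in the commensurability class is that of the normalizer
$N(\OO)/F^\times$ (loc.~cit.). The reduced norm embeds
$N(\OO)/F^\times\OO^1$ into the group of square classes of $F$ with even
valuation outside $(7)$ and $(11)$, which has order $2^5$. So every area in the
class exceeds $3000\pi$.
\end{proof}

For any $n$, the condition $\iota(F)\not\subset L_n$ holds if the Galois closure
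of $F$ has group $S_d$ with $d>\max(n,4)$. Indeed, its group over $\Qab$ is then
the simple group $A_d$. But the composition factors of the finite quotients of
${\rm Gal}(L_n/\Qab)$ are subquotients of $S_n$.

\subsection{$G$-functions and Hadamard products}

Fischler and Rivoal \cite{FR} asked whether every $G$-function is a polynomial in
algebraic functions and algebraic pullbacks of hypergeometric series with
rational parameters. Dreyfus and Rivoal \cite{DrR} gave counterexamples under a
bound on the pullbacks, and the question was answered negatively in \cite{FLQ}.
We now replace hypergeometric series by general Hadamard products
$$\sum a_lt^l\odot\sum b_lt^l=\sum a_lb_lt^l .$$

Let $R_n$ be the ring of Laurent series whose minimal differential equation over
$\CC(t)$ belongs to $\langle\A_n\rangle$. The ring $R_1$ contains all algebraic
series. For rational $a,b$ it also contains $\sum_l\frac{(a)_l}{(b)_l}t^l$, whose
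equation has constituents of rank one with finite monodromy. So every
${}_{p+1}F_p$ with rational parameters is a Hadamard product of elements of
$R_1$. For $n$ large, $R_n$ contains all series which are polynomials in
algebraic pullbacks of solutions of a given finite set of Picard--Fuchs
equations.

Let $t\in\Qb(X)$ be a local parameter at a general point of $X(\Qb)$. By the
choice of a cyclic vector, $\V$ becomes a differential equation of order two over
$\Qb(X)$. Let $y\in\Qb[[t]]$ be a nonzero solution. It is a $G$-function by
Andr\'e's theorem on equations of geometric origin \cite{Andre}.

\begin{thm}\label{thmfun}
Under the assumptions of Thm.~\ref{thmshim}, the $G$-function $y$ is
transcendental over the differential field generated over $\CC(t)$ by any finite
number of functions
$$(f_1\odot\cdots\odot f_k)(\lambda(t)),\qquad k\geq1,\quad
f_1,\ldots,f_k\in R_n,\quad\lambda\text{ algebraic},$$
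for any choice of branches.
\end{thm}

\begin{proof}
Let $\vartheta=t\,d/dt$ and $D=\CC[t^{\pm1}]\langle\vartheta\rangle$. The modules
$M_i=Df_i\subset\CC((t))$ are regular holonomic on $\GG_m$. The module
$H^0(M_1*\cdots*M_k)$ is the quotient of $M_1\boxtimes\cdots\boxtimes M_k$ by the
images of the vector fields $\vartheta_i-\vartheta_j$. So it equals
$$M_1\otimes_{\CC[\vartheta]}\cdots\otimes_{\CC[\vartheta]}M_k ,$$
with $t$ acting diagonally. Since
$\vartheta(f\odot g)=\vartheta f\odot g=f\odot\vartheta g$ and
$t(f\odot g)=tf\odot tg$, the Hadamard product is a $D$-linear map from this
module to $\CC((t))$. Hence the minimal equation of $f_1\odot\cdots\odot f_k$
lies in $\langle\langle\A_n\rangle^*\rangle$.

Choose a finite extension of $\CC(X)$ which contains the functions $\lambda$
involved. Over it, the given functions lie in the Picard--Vessiot field of a
system $\LL\in\langle\langle\A_n\rangle^*\rangle$. The differential Galois group
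$G$ of $\V\oplus\LL$ surjects onto the group $\SL_2$ of $\V$ and onto the group
$G_\LL$ of $\LL$. The kernel of $G\to G_\LL$ is a normal subgroup of $\SL_2$.

Suppose that $y$ is algebraic over the Picard--Vessiot field of $\LL$. Then $y$
has a finite orbit under this kernel, so the kernel is finite. Thus
$\mathfrak{sl}_2$ is a quotient of the Lie algebra of $G_\LL$, and hence of its
reductive quotient. For regular singular systems, the differential Galois group
is the Zariski closure of the monodromy group. So $\Ad\V$ is equivalent to a
simple factor of $\LL$, which contradicts Thm.~\ref{thmshim}.
\end{proof}

Taking $n=1$ and the quaternion algebra of Lemma~\ref{lemgon}, we obtain
Theorem~2.

\begin{rem}\label{remlimit}
Prop.~\ref{propvan} controls the vanishing cycles of a convolution, but not its
fibres. Already for two algebraic factors, the fibres come from curves of
unbounded genus. A further twist or direct image turns fibres into vanishing
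cycles, so the argument cannot simply be iterated. Inner convolutions are covered
when they lie in $\langle\A_n\rangle$ for a fixed $n$. Also, Thm.~\ref{thmmain}
gives no information on factors defined on a rational curve. In particular, it
does not decide whether the rank two systems of \cite{Krammer} and \cite{DR}
belong to $\langle\langle\A_1\rangle^*\rangle$.
\end{rem}

\end{document}
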